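\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bbP}{\mathbf P}
\newcommand{\bt}{\mathbf t}
\newcommand{\TT}{\mathscr T}
\newcommand{\res}[1]{\langle #1\rangle}

\title{The largest $a$-number of a hyperelliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd prime $p$ and every $g\ge p^2$, we determine the largest
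$a$-number of a hyperelliptic curve of genus $g$ in characteristic $p$.
It is $\frac{p-1}{2p}g$ plus an explicit function of $g$ modulo $p$.
This function has average size $O(\log^2p)$, while the corresponding term
in the best previous upper bound has average size about $p/8$.
We show that a curve whose $a$-number is close to the maximum comes from
a pencil of polynomials of bounded degree over $k(x^p)$, and that such
curves form a locus of dimension $4g/p+O(1)$. We also determine the largest
$a$-number of a tame cyclic cover $y^N=f(x)$ with $f$ squarefree of large
degree divisible by $N$. The proofs express the $a$-number through the
zeros of a Wronskian, and use Osserman's count of rational functions with
prescribed ramification.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $k$ is an algebraically closed field of odd characteristic $p$,
and $n=(p-1)/2$. The $a$-number of a smooth projective curve $X$ over $k$ is
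$a(X)=\dim_k\Hom(\alpha_p,\Jac(X)[p])$. By \cite[Corollary~5.11]{Oda}, it
counts the independent regular differentials on $X$ that are killed by the
Cartier operator. We study the largest value $A_p(g)$ of $a(X)$ among
hyperelliptic curves of genus $g\ge2$.

Ekedahl \cite{Eke} proved that $A_p(g)<g$ when $g>n$. Further upper bounds
are due to Re \cite{Re}, Elkin \cite{Elk} and Frei \cite{Frei}, and
Garton--Thunder--Weir \cite{GTW} settled characteristic $3$.
The strongest general result is that of Chidambaram
\cite[Theorem~1.1]{Chi}. Using Raynaud's pairing \cite{Ray}, he proved
\begin{equation}\label{eq:old}
 A_p(g)\le nm+\min\{n,r\},\qquad g=pm+r,\quad 0\le r<p,
\end{equation}
with equality for infinitely many $g$. His binomial curves
$y^2=A(x^p)+x^sB(x^p)$ also show that $A_p(g)=ng/p+O_p(1)$.

We determine $A_p(g)$ exactly for all $g\ge p^2$. Write $\res{c}$ for the
least nonnegative residue of $c$ modulo $p$. A \emph{type} is a finite,
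possibly empty, list $\bt=((e_1,s_1),\ldots,(e_\ell,s_\ell))$ with
$e_i\in\{0,1\}$ and $1\le s_i\le p-1$. It is \emph{admissible} if none of
the sums
\begin{equation}\label{eq:sums}
 \lambda_1+\cdots+\lambda_\ell,\qquad\lambda_i\in\{s_i-1,\ p-1-s_i\},
\end{equation}
is an odd number smaller than $p-2$. For an integer $D$, let $\TT_p(D)$ be
the set of admissible types with
\begin{equation}\label{eq:fuchs}
 \sum_i(2e_i+s_i-1)\equiv2D-2\pmod p.
\end{equation}
For $0\le\epsilon<p$ we define the \emph{weights}
\[
 w^{(\epsilon)}(e,s)=\sum_{j=0}^{\epsilon}\bigl(\res{e\epsilon+js}-j\bigr),
 \qquad w^{(\epsilon)}(\bt)=\sum_iw^{(\epsilon)}(e_i,s_i).
\]
We abbreviate $w=w^{(n)}$, and put
\[
 \omega_p(g)=\min\{w(\bt):\bt\in\TT_p(2g+2)\}.
\]
This number depends only on $g$ modulo $p$. It is the result of a finite
computation, since types with at most $32$ entries suffice
(Lemma~\ref{lem:weights}).

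\begin{theorem}\label{thm:main}
For every odd prime $p$ and every $g\ge p^2$,
\begin{equation}\label{eq:main}
 A_p(g)=\frac{n(g+n+1)-\omega_p(g)}{p}.
\end{equation}
In every genus $g\ge2$ one has
$pA_p(g)\le n(g+n+1)-\min\{\omega_p(g),(2g+1)/5\}$.
\end{theorem}

\begin{remark}
We do not determine $A_p(g)$ for all $g<p^2$. For $g\le n$, doing so would
decide whether a superspecial hyperelliptic curve of genus $g$ exists,
which is open in general. For $p=7$ we do find $A_p(g)$ in every genus
(Example~\ref{ex:seven}). In particular, no hyperelliptic curve of genus
$4$ in characteristic $7$ has $a$-number $3$, a case left open in
\cite{Frei} and allowed by \eqref{eq:old}.
\end{remark}

For most residue classes the minimum can be taken over a short list.
Reading each $s_i$ modulo $p$ and putting $D=2g+2$, consider the types
\begin{equation}\label{eq:list}
\begin{aligned}
 &((e_1,s),(e_2,s)),&& s=D-e_1-e_2,\\
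 &((e_1,\tfrac12),(e_2,\tfrac12),(e_3,s)),\qquad&& s=2(D-e_1-e_2-e_3),
\end{aligned}
\end{equation}
where $e_i\in\{0,1\}$ and $s\not\equiv0$. Up to order there are at most nine.

\begin{theorem}\label{thm:explicit}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item If $p>C$, then $\omega_p(g)$ is attained by a type with at most three
entries.
\item For every $p$, and all but at most $C$ classes of $g$ modulo $p$,
it is attained by one of the types \eqref{eq:list}.
\item The average of $|A_p(g)-ng/p|$ over any $p$ consecutive genera
$g\ge p^2$ is at most $C\log^2p$.
\end{enumerate}
\end{theorem}

In comparison, the right side of \eqref{eq:old} exceeds $ng/p$ by about
$p/8$ on average.

\begin{corollary}
For $g\ge p^2$, equality holds in \eqref{eq:old} for only
$O(\sqrt p\log p)$ classes of $g$ modulo $p$.
\end{corollary}

\begin{proof}
Equality implies $A_p(g)-ng/p\ge\frac13\min\{r,p-r\}$. If it holds for $L$
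classes, then Theorem~\ref{thm:explicit}(iii) gives $L^2=O(p\log^2p)$.
\end{proof}

The proof also describes the curves near the maximum. Let
$\mathcal H_g^{\ge a}$ be the locus of hyperelliptic curves of genus $g$
with $a$-number at least $a$.

\begin{theorem}\label{thm:locus}
Fix $p$ and $c\ge0$. Every hyperelliptic curve of genus $g$ with
$a(X)\ge ng/p-c$ has an equation
\[
 y^2=A(x^p)f_1(x)+B(x^p)f_2(x),
\]
where $A,B,f_1,f_2$ are polynomials and the degrees of $f_1,f_2$ are bounded
in terms of $p$ and $c$. If $ng/p-c\le a\le A_p(g)$, then
$\dim\mathcal H_g^{\ge a}=4g/p+O_{p,c}(1)$.
\end{theorem}

Thus the estimate for the codimension in $\mathcal H_g$ in
\cite[Theorem~1.4]{Chi} is an equality up to $O_p(1)$.

Our last result concerns cyclic covers of any degree $N\ge2$ prime to $p$.
For a positive multiple $D$ of $N$ and $1\le i<N$, put
\begin{equation}\label{eq:data}
 d_i=\frac{iD}{N}-1,\qquad \epsilon_i=\res{-i/N},\qquad
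 \delta_i=p-1-\epsilon_i,\qquad M_i=\delta_i(d_i+p-\delta_i).
\end{equation}

\begin{theorem}\label{thm:cyclic}
Let $D$ be a multiple of $N$ that is sufficiently large in terms of $p$ and
$N$. The largest $a$-number of a curve $y^N=f(x)$, with $f$ squarefree of
degree $D$, is
\[
 \frac1p\Bigl(\sum_{i=1}^{N-1}M_i-
 \min_{\bt\in\TT_p(D)}\sum_{i=1}^{N-1}w^{(\epsilon_i)}(\bt)\Bigr).
\]
\end{theorem}

For $p=7$ and $N=3$ this is $8g/21+O(1)$, whereas the combined bound of
\cite[Theorem~1.6]{Chi} is $11g/21+O(1)$.

Three ingredients come from earlier work. The first is the orthogonality of
regular exact differentials \cite[Proposition~2.3]{Chi}, which we reprove in
coordinates. The second is the use of Wronskians over the field of $p$-th
powers, as in Garcia--Voloch \cite{GV}. Our counting formula is an exact
version, on $\bbP^1$, of the slope inequality for subbundles of a Frobenius
direct image \cite{Sun,JP}. The third is Osserman's theorem \cite{Oss} on
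rational functions with prescribed ramification, which is closely related to
Mochizuki's theory of dormant indigenous bundles \cite{Moc}. Admissibility
is the $\mathfrak{sl}_2$ fusion condition of those works, written in the
style of Biswas's inequalities \cite{Bis}. The main new step is
Proposition~\ref{prop:pencil}: a large Cartier kernel is the annihilator of
a symmetric power of a pencil.

Section~\ref{sec:weights} expresses the $a$-number in terms of Wronskian
weights, and Section~\ref{sec:pencils} produces the pencil.
Section~\ref{sec:families} constructs curves of every admissible type and
proves Theorems~\ref{thm:main}, \ref{thm:locus} and~\ref{thm:cyclic}.
Section~\ref{sec:minimum} proves Theorem~\ref{thm:explicit} and gives examples.

\subsection*{Notation and conventions}
An affine equation stands for its smooth projective model. We put $R=k[x]$,
$K=k(x)$ and $K_0=k(x^p)$, and write $R_{<d}$ for the polynomials of degree
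less than $d$. The $K_0$-linear map $\tau:K\to K_0$ takes the coefficient of
$x^{p-1}$ in the basis $1,x,\ldots,x^{p-1}$. Its kernel is the set of
derivatives. Finally, $T=n(n+1)/2=(p^2-1)/8$.

\section{Wronskian weights of the Cartier kernel}\label{sec:weights}

\subsection{Exponents and weights}

A \emph{subspace} will mean a $K_0$-subspace $U\subseteq K$ together with a
\emph{twist} $c\in\mathbb Z/p\mathbb Z$. The twist serves to define
$\ord_\infty u=c-\deg u$ modulo $p$; that is, we regard $u$ as a homogeneous
function of degree $c$. Put $\rho=\dim U$, the dimension over $K_0$.

The $k[x^p]$-module $U\cap R$ is a direct summand of $R$ of rank $\rho$.
By repeatedly cancelling leading terms we find a basis whose degrees are
distinct modulo $p$. We call it a \emph{reduced basis}. For $P\in k$, the
image of $U\cap R$ in $R/(x-P)^p$ has dimension $\rho$. Hence there is also
a basis whose orders at $P$ are distinct and less than $p$. It follows that
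for every $P\in\bbP^1$ the set of \emph{exponents}
$\Exp_P(U)=\{\res{\ord_Pu}:0\ne u\in U\}$ has exactly $\rho$ elements. Define
\[
 \wt_P(U)=\sum_{j\in\Exp_P(U)}j-\binom\rho2,\qquad
 \wt(U)=\sum_{P\in\bbP^1}\wt_P(U).
\]
Equivalently, $\wt_P(U)$ counts the pairs $0\le l<j<p$ in which $j$ is an
exponent and $l$ is not.

Let $U^\perp$ be the orthogonal complement of $U$ for the nondegenerate
pairing $\tau(uv)$. We give it the twist $-2-c$.

\begin{lemma}\label{lem:wronskian}
Let $U$ be a subspace of dimension $\rho$.
\begin{enumerate}[(i)]
\item If $u_1,\ldots,u_\rho\in U\cap R$ are independent over $K_0$, then
$\sum_j\deg u_j\ge\binom\rho2+\sum_{P\ne\infty}\wt_P(U)$.
Equality holds for a reduced basis.
\item If $U$ has twist $d-1$, then
$p\dim_k(U\cap R_{<d})\ge\rho(d+p-\rho)-\wt(U)$.
Equality holds if $U\cap R_{<d}$ spans $U$.
\item $\Exp_P(U^\perp)=\{p-1-j:0\le j<p,\ j\notin\Exp_P(U)\}$, and
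$\wt_P(U^\perp)=\wt_P(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} All bases of $U\cap R$ have the same Wronskian up to a nonzero
constant. Compute it in a basis with distinct orders less than $p$ at $P$.
Its lowest coefficient is a nonzero multiple of the Vandermonde determinant
of these orders, so its order at $P$ is $\wt_P(U)$. The same computation with
the leading terms of a reduced basis shows that its degree is
$\sum_j\deg u_j-\binom\rho2$. For arbitrary independent $u_j$, the Wronskian
is a nonzero polynomial multiple of this one, and has degree at most
$\sum_j\deg u_j-\binom\rho2$.

\emph{(ii)} Let $m_j$ be the degrees of a reduced basis. Then
\[
 \dim_k(U\cap R_{<d})=\sum_j\max\{0,1+\lfloor(d-1-m_j)/p\rfloor\}.
\]
The numbers $\res{d-1-m_j}$ are the exponents at infinity. By (i),
\[
 p\sum_j\Bigl(1+\Bigl\lfloor\frac{d-1-m_j}p\Bigr\rfloor\Bigr)
 =\rho(d-1+p)-\sum_jm_j-\sum_j\res{d-1-m_j}
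 =\rho(d+p-\rho)-\wt(U).
\]
If $U\cap R_{<d}$ spans $U$, then every $m_j$ is less than $d$, and the two
sums agree.

\emph{(iii)} If $u,v$ are nonzero and $\tau(uv)=0$, then $uv\,dx$ is exact,
so its order at $P$ is not congruent to $-1$. This order is congruent to
$\ord_Pu+\ord_Pv$, also at infinity by our choice of twists. This gives one
inclusion, and both sets have $p-\rho$ elements. The description of the
weight by pairs gives the last assertion.
\end{proof}

\subsection{The Cartier kernel}\label{subsec:kernel}

Let $X$ be the curve $y^N=f(x)$, where $f$ is squarefree of degree $D$,
$N\mid D$ and $p\nmid N$. We use the notation \eqref{eq:data}; note that
$\epsilon_{N-i}=\delta_i$. The space of regular differentials is the direct
sum of the eigenspaces $R_{<d_i}\,dx/y^i$ for $1\le i<N$, and Cartier maps
distinct eigenspaces into distinct eigenspaces \cite[\S\S2--3]{Elk}. Since
$p\mid i+N\epsilon_i$, the differential $Q\,dx/y^i$ is a $p$-th power times
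$Qf^{\epsilon_i}dx$. Therefore
\[
 a(X)=\sum_{i=1}^{N-1}\dim_k\mathcal K_i,\qquad
 \mathcal K_i=\{Q\in R_{<d_i}:\tau(Qf^{\epsilon_i})=0\}.
\]
Let $U_i$ be the $K_0$-span of $\mathcal K_i$, with twist $d_i-1$, and let
$\rho_i$ be its dimension. The subspace $W_i=U_i^\perp$ has twist
$\epsilon_iD$ and contains $f^{\epsilon_i}$. As $U_i\cap R_{<d_i}=\mathcal K_i$,
Lemma~\ref{lem:wronskian} gives
\begin{equation}\label{eq:count}
 p\dim_k\mathcal K_i=\rho_i(d_i+p-\rho_i)-\wt(W_i).
\end{equation}
The elements of $\mathcal K_i$ transform as binary forms of degree $d_i-1$,
so the exponents of $U_i$ do not depend on the coordinate on $\bbP^1$.
When $X$ is given, we choose the coordinate so that infinity is not a
branch point and $\wt_\infty(W_i)=0$ for all $i$.

\begin{lemma}\label{lem:rank}
If $\rho_i=\delta_i$, then $p\dim_k\mathcal K_i=M_i-\wt(W_i)$. Otherwise
$p\dim_k\mathcal K_i\le M_i-D/N+p^2$.
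\end{lemma}

\begin{proof}
For $\rho_i\le\delta_i$ this follows from \eqref{eq:count}, because
$d_i\ge D/N-1$ and $\rho_i(p-\rho_i)\le p^2/4$. Suppose $\rho_i>\delta_i$.
At a root of $f$, the number $\epsilon_i$ is an exponent of $W_i$, so
$\delta_i$ is not an exponent of $U_i$. The weight there is thus at least
$\rho_i-\delta_i$. Now use \eqref{eq:count} and $D-d_i>D/N$.
\end{proof}

\section{The pencil attached to a large Cartier kernel}\label{sec:pencils}

\subsection{Pencils and their types}

Let $f$ be squarefree of degree $D$. A \emph{pencil through $f$} is a
two-dimensional subspace $V$ of twist $D$ that contains $f$. At
$P\in\bbP^1$, put $e=\ord_Pf\in\{0,1\}$. Then $\Exp_P(V)=\{e,\res{e+s}\}$
for a unique $s$ with $1\le s<p$. We call the pairs $(0,1)$ and $(1,p-1)$
\emph{trivial}; they occur exactly where $\wt_P(V)=0$. The \emph{type} of
$(V,f)$ is the list of the nontrivial pairs $(e,s)$ as $P$ varies.

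For $0\le\epsilon<p$, let $V^\epsilon$ be the span of all products of
$\epsilon$ elements of $V$, with twist $\epsilon D$. Choose $v\in V$ of order
congruent to $e+s$ at $P$. The products $f^{\epsilon-j}v^j$ span
$V^\epsilon$, and their orders $e\epsilon+js$ are distinct modulo $p$. Hence
\begin{equation}\label{eq:power}
 \dim V^\epsilon=\epsilon+1,\qquad\wt_P(V^\epsilon)=w^{(\epsilon)}(e,s).
\end{equation}
Trivial pairs have weight zero. If $1\le\epsilon\le p-2$, then all other
pairs have positive weight, because
$w^{(\epsilon)}(e,s)\equiv\binom{\epsilon+1}2(2e+s-1)\not\equiv0\pmod p$.

\begin{lemma}\label{lem:necessary}
If $V$ is a pencil through $f$ and $\wt_\infty(V)=0$, then the type of
$(V,f)$ belongs to $\TT_p(D)$.
\end{lemma}

\begin{proof}
Let $P_i$ be the point with pair $(e_i,s_i)$, and fix a sum \eqref{eq:sums}.
Put $c_i=e_i$ if $\lambda_i=s_i-1$, and $c_i=e_i+s_i$ otherwise. The subspace
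$V\prod_i(x-P_i)^{-c_i}$, with twist $c=D-\sum c_i$, has exponents
$\{0,\lambda_i+1\}$ at $P_i$ and $\{0,1\}$ elsewhere. By
Lemma~\ref{lem:wronskian}(i), the degrees of a reduced basis satisfy
\[
 m_0+m_1-1=\sum_i\lambda_i,\qquad m_0\equiv c,\quad m_1\equiv c-1\pmod p.
\]
Taking every $c_i=e_i$ gives \eqref{eq:fuchs}. If $\sum\lambda_i$ is odd, then
$m_0-m_1$ is even and congruent to $1$ modulo $p$. Thus $|m_0-m_1|\ge p-1$,
and $\sum\lambda_i\ge p-2$.
\end{proof}

\subsection{Orthogonality}

We return to the curve $X$ of Section~\ref{subsec:kernel}. Fix $i$, and write
$\epsilon=\epsilon_i$, $\delta=\delta_i$, $W=W_i$ and $\widetilde W=W_{N-i}$.
For $v\in K^\times$, define the $K_0$-linear operator
\[
 \partial_vu=vu'-\epsilon v'u=v^{\epsilon+1}(u/v^\epsilon)'.
\]
Its kernel is $K_0v^\epsilon$. The next lemma is a form of
\cite[Proposition~2.3]{Chi}.

\begin{lemma}\label{lem:orthogonal}
We have $\rho_i+\rho_{N-i}\le p-1$. If equality holds, then
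$\partial_fW=\widetilde W^\perp$.
\end{lemma}

\begin{proof}
Let $Q\in\mathcal K_i$ and $\widetilde Q\in\mathcal K_{N-i}$. Choose a
polynomial $\Phi$ of degree at most $d_{N-i}+\delta D$ with
$\Phi'=\widetilde Qf^\delta$. The polynomial $\theta=\tau(\Phi Qf^\epsilon)$
has degree less than $pD$, and it does not change when a constant is added
to $\Phi$. At a root $P$ of $f$, the polynomial $\Phi-\Phi(P)$ vanishes to
order at least $\delta+1$, so $(x-P)^p$ divides $\theta$. As there are $D$
roots, $\theta=0$.

Therefore $\Phi f^\epsilon\in W$. Since
$\partial_f(\Phi f^\epsilon)=f^p\widetilde Q$, we obtain
$\widetilde W^\perp=U_{N-i}\subseteq\partial_fW$. The last space has
dimension $p-\rho_i-1$, because $f^\epsilon\in W$.
\end{proof}

\subsection{Recovering the pencil}

The condition $\partial_fW\subseteq\widetilde W^\perp$ is linear in $f$.
If it determined $f$ up to a scalar, it would bound the degree of $f$ in
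terms of the weights. For large $D$ it must therefore have a second solution.

\begin{prop}\label{prop:pencil}
Suppose that $1\le\epsilon\le p-2$, $\rho_i=\delta$ and $\rho_{N-i}=\epsilon$.
Assume either that
\[
 D>(p-1)\bigl(\wt(W)+\wt(\widetilde W)+p\bigr),
\]
or that $N=2$ and $D>5\wt(W)+1$. Then $W=V^\epsilon$ for a pencil $V$
through $f$ whose type lies in $\TT_p(D)$.
\end{prop}

\begin{proof}
For $u\in W$ and $\tilde u\in\widetilde W$, put
$[u,\tilde u]=\epsilon u\tilde u'-\delta u'\tilde u$. Let $S$ be the
$K_0$-span of these brackets. Since $\tau$ kills derivatives and
$\delta\equiv-1-\epsilon$, we have
$\tau(\tilde u\,\partial_vu)=\tau(v[u,\tilde u])$. Hence, for $v\ne0$,
\begin{equation}\label{eq:linear}
 v\in S^\perp\iff\partial_vW\subseteq\widetilde W^\perp.
\end{equation}
By Lemma~\ref{lem:orthogonal}, $f\in S^\perp$, so $\dim S\le p-1$.

The weights at infinity vanish. We can therefore number reduced bases
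$u_0,\ldots,u_\epsilon$ of $W$ and $\tilde u_0,\ldots,\tilde u_\delta$ of
$\widetilde W$ so that their degrees satisfy $m_j\equiv\epsilon D-j$ and
$\tilde m_l\equiv\delta D-l$. The bracket $[u_j,\tilde u_l]$ has degree at
most $m_j+\tilde m_l-1$, with equality if
\begin{equation}\label{eq:leading}
 \epsilon\tilde m_l-\delta m_j\equiv\delta j-\epsilon l
 \equiv-j-\epsilon(j+l)\not\equiv0\pmod p.
\end{equation}
Each value $1,\ldots,p-2$ of $j+l$ is taken by at least two pairs $(j,l)$,
and at most one of them violates \eqref{eq:leading}. We obtain $p-2$ brackets
whose degrees are distinct modulo $p$. Thus $\dim S\ge p-2$.

Suppose that $\dim S=p-1$, so that $S=(K_0f)^\perp$. By
Lemma~\ref{lem:wronskian}(iii), the weights of $S$ at the finite points add
up to $D$. By Lemma~\ref{lem:wronskian}(i), any $p-1$ independent brackets
$b_1,\ldots,b_{p-1}$ of basis elements satisfy
\begin{equation}\label{eq:brackets}
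 D+\binom{p-1}2\le\sum_h\deg b_h.
\end{equation}
The $m_j$ are distinct nonnegative integers with sum
$\wt(W)+\binom{\epsilon+1}2$, so $m_j\le\wt(W)+\epsilon$. Similarly
$\tilde m_l\le\wt(\widetilde W)+\delta$. Hence \eqref{eq:brackets}
contradicts the first hypothesis on $D$.

If $N=2$, we count more carefully. Here $\epsilon=\delta=n$ and
$\widetilde W=W$, and we take $\tilde u_j=u_j$. The bracket is alternating,
and \eqref{eq:leading} holds whenever $j\ne l$. So the $2n-1$ brackets
$[u_j,u_{j+1}]$ and $[u_j,u_{j+2}]$ are independent. Complete them to a basis
of $S$ by one more bracket $[u_{j_0},u_{l_0}]$; its existence forces $n\ge3$.
Then \eqref{eq:brackets} reads
\[
 D+n(2n-1)\le4(\wt(W)+T)-2(m_0+m_n)-(m_1+m_{n-1})+(m_{j_0}+m_{l_0})-2n.
\]
The congruences $m_0-m_n\equiv n$ and $m_1-m_{n-1}\equiv n-2$ give
$m_0+m_n\ge n$ and $m_1+m_{n-1}\ge n-2$. Moreover,
\[
 m_{j_0}+m_{l_0}\le\wt(W)+T-\binom{n-1}2=\wt(W)+2n-1.
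\]
Substituting, we find $D\le5\wt(W)+1$, contrary to the second hypothesis.

We conclude that $V=S^\perp$ is a pencil through $f$. Let $0\ne v\in V$.
By \eqref{eq:linear}, $\partial_v$ maps $W$, of dimension $\epsilon+1$, into
a space of dimension $\epsilon$. It thus has a kernel on $W$, which means
that $v^\epsilon\in W$. These powers span $V^\epsilon$ because $\epsilon<p$.
So $W=V^\epsilon$ by \eqref{eq:power}. Finally, $\wt_\infty(W)=0$ implies that
the pair of $V$ at infinity is trivial, and Lemma~\ref{lem:necessary} applies.
\end{proof}

\section{Families attaining the maximum}\label{sec:families}

\subsection{Types of small weight}

Write $w_e(s)=w^{(n)}(e,s)$, and let $G(s)=\{1\le c\le n:\res{c/s}>n\}$.
For each $1\le c\le n$, the residues $\res{s},\ldots,\res{ns}$ contain $p-c$
if $c\in G(s)$, and $c$ otherwise. Consequently
\begin{equation}\label{eq:gauss}
 w_0(s)=\sum_{c\in G(s)}(p-2c),\qquad w_1(-s)=\sum_{c\in G(s)}2c.
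\end{equation}
The identity $\res{c}+\res{n+c}=n+\res{2c}$ also gives
\begin{equation}\label{eq:double}
 w_0(s)+w_1(s)=T+w_0(2s).
\end{equation}

\begin{lemma}\label{lem:weights}
\begin{enumerate}[(i)]
\item Inserting or deleting trivial entries changes neither the weights of a
type nor its membership in $\TT_p(D)$.
\item A type with two entries is admissible if and only if
$s_1\equiv\pm s_2$. Any type having two entries with $s_i\equiv\frac12$ is
admissible.
\item $\TT_p(D)$ is nonempty for every $D$, and $\omega_p(g)\le T+n^2$.
\item A nontrivial pair has $w_e(s)\ge n^2/16$. Hence $\omega_p(g)$ is attained
by a type with at most $\min\{32,2n^2\}$ entries.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} A trivial entry has weight zero, contributes $0$ or $p-2$ to
\eqref{eq:sums}, and contributes $0$ to \eqref{eq:fuchs}.

\emph{(ii)} For two entries, exactly two of the four choices in
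\eqref{eq:sums} give odd sums, and these add up to $2(p-2)$. The type is thus
admissible exactly when some sum equals $p-2$, that is, when $s_1=s_2$ or
$s_1+s_2=p$. Two entries with $s_i=n+1$ contribute at least $p-3$ to every
sum, and $p-3$ is even.

\emph{(iii)} If $D\equiv1$, take the empty type. Otherwise take
$((0,s),(1,s))$ with $s\equiv D-1$. Its weight is $T+w_0(2s)\le T+n^2$.

\emph{(iv)} Both sums in \eqref{eq:gauss} are at least $|G(s)|^2$, so we show
that $|G(s)|\ge n/4$ when $s\ne1$. Write $1/s\equiv\pm t$ with $1\le t\le n$,
and cut $(0,p/2)$ into $t$ equal intervals. Each contains $q$ or $q+1$
integers, where $q=\lfloor p/2t\rfloor\ge1$, and the first contains exactly
$q$. For the sign $+$, we have $t\ge2$ and $G(s)$ consists of the integers in
the even-numbered intervals. For the sign $-$, it consists of those in the
odd-numbered intervals. An omitted interval other than the first has at most
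twice as many integers as its predecessor. If the first is omitted, it has at
most as many as the second. Thus $n-|G(s)|\le3|G(s)|$. The last assertion
follows from $T+n^2\le2n^2$.
\end{proof}

\subsection{Curves of a given type}

We use the following theorem of Osserman \cite[Theorem~1.4]{Oss}. Let
$1\le s_i<p$ and $s_i\le q$, where $\sum_{i=1}^\ell(s_i-1)=2q-2$. Let
$\Gamma(s_1,\ldots,s_\ell)$ be the number of separable maps
$\bbP^1\to\bbP^1$ of degree $q$, up to automorphisms of the target, with
ramification index $s_i$ at general points $P_i$. An index $s_i=1$ imposes
no condition. Call $(s_1,s_2,s_3)$ \emph{good} if its sum is odd and
\[
 |s_1-s_2|+1\le s_3\le\min\{s_1+s_2-1,\ 2p-1-s_1-s_2\}.
\]
Then $\Gamma=1$ for a good triple, and for $\ell\ge4$ indices $s_i\ge2$,
\begin{equation}\label{eq:osserman}
 \Gamma(s_1,\ldots,s_\ell)
 =\sum_{s\,:\,(s_{\ell-1},s_\ell,s)\text{ good}}\Gamma(s_1,\ldots,s_{\ell-2},s).
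\end{equation}
Admissibility involves only the $s_i$. When $\sum(s_i-1)$ is even, it implies
$s_i\le q$, and for a triple it is the same as being good.

\begin{lemma}\label{lem:map}
If $(s_1,\ldots,s_\ell)$ is admissible and $\sum(s_i-1)$ is even, then
$\Gamma(s_1,\ldots,s_\ell)>0$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, discarding indices equal to $1$. For $\ell\le2$
a power of $x$ works, and for $\ell=3$ the triple is good. Let $\ell\ge4$.
Call the choice $\lambda_i=p-1-s_i$ a flip. A sum \eqref{eq:sums} is odd
exactly when it has an odd number of flips. Let $\mu_0$ and $\mu_1$ be the
least values of $\lambda_1+\cdots+\lambda_{\ell-2}$ with an even and an odd
number of flips. Define $\nu_0,\nu_1$ in the same way for
$\lambda_{\ell-1}+\lambda_\ell$.

Admissibility says that $\mu_0+\nu_1$ and $\mu_1+\nu_0$ are at least $p-2$.
So are $\mu_0+\mu_1$ and $\nu_0+\nu_1$, since the two values of any
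$\lambda_i$ add up to $p-2$. Also $\mu_0\equiv\nu_0\pmod2$ and $\nu_0\le p-2$.
Put $s=1+\min\{\mu_0,\nu_0\}$. Then $1\le s<p$ and
\[
 p-2-\mu_1\le s-1\le\mu_0,\qquad p-2-\nu_1\le s-1\le\nu_0.
\]
The lists $(s_1,\ldots,s_{\ell-2},s)$ and $(s_{\ell-1},s_\ell,s)$ both satisfy
the parity hypothesis, and these inequalities say that they are admissible.
Now apply \eqref{eq:osserman}.
\end{proof}

\begin{prop}\label{prop:exist}
Let $\bt\in\TT_p(D)$ have $\ell$ entries, and suppose that $N\mid D$ and
$D\ge\ell p/2$. There is a $k$-vector space of polynomials, of dimension at
least $2D/p-\ell$, whose general member $f$ is squarefree of degree $D$ and
defines a curve $X\colon y^N=f(x)$ with
\[
 p\,a(X)\ge\sum_{i=1}^{N-1}\bigl(M_i-w^{(\epsilon_i)}(\bt)\bigr).
\]
\end{prop}

\begin{proof}
Append the trivial entry $(1,p-1)$ if necessary, so that
$\sum(s_j-1)=2q-2$ is even, and put $E=\sum e_j$. By \eqref{eq:fuchs},
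$q+E\equiv D$. Also $q+E\le1+(\ell+1)p/2<D+p$. Hence $D=q+E+pL$ with $L\ge0$.

By Lemma~\ref{lem:map}, there are coprime polynomials $v_1,v_2$ such that
$v_2/v_1$ is separable of degree $q$, with ramification index $s_j$ at
distinct finite points $P_j$. By Riemann--Hurwitz it has no other
ramification. Consider
\begin{equation}\label{eq:family}
 f=\bigl(A(x^p)v_1+B(x^p)v_2\bigr)\prod_j(x-P_j)^{e_j},\qquad
 \deg A,\ \deg B\le L.
\end{equation}
These polynomials form a space of dimension $2L+2\ge2D/p-\ell$. For general
$A$ and $B$, the first factor has degree $q+pL$ and vanishes at no $P_j$.
Away from the $P_j$ we have $v_1v_2'-v_1'v_2\ne0$, so a multiple root of this
factor would be a common root of $A(x^p)$ and $B(x^p)$. Thus a general $f$ is
squarefree of degree $D$.

The pencil $V=(K_0v_1+K_0v_2)\prod_j(x-P_j)^{e_j}$ through $f$ has type $\bt$
up to trivial entries. Since $f^{\epsilon_i}\in V^{\epsilon_i}$, the space
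$\mathcal K_i$ contains $(V^{\epsilon_i})^\perp\cap R_{<d_i}$. The inequality
follows from \eqref{eq:power} and Lemma~\ref{lem:wronskian}(ii),(iii).
\end{proof}

\subsection{The maximum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N=2$ and $D=2g+2$, so that $d_1=g$, $\epsilon_1=\delta_1=n$ and
$M_1=n(g+n+1)$. For a hyperelliptic curve $X$, put $\Delta=M_1-p\,a(X)$.
By Lemma~\ref{lem:orthogonal}, $\rho_1\le n$. If $\rho_1<n$, then
\eqref{eq:count} gives $p\,a(X)\le(n-1)(g+n+2)$, so $\Delta\ge g+2$.
If $\rho_1=n$, then $\Delta=\wt(W_1)$. Proposition~\ref{prop:pencil} and
\eqref{eq:power} therefore show that
\begin{equation}\label{eq:dichotomy}
 \Delta<\frac{2g+1}5\quad\Longrightarrow\quad
 W_1=V^n\ \text{ and }\ \Delta=w(\bt),
\end{equation}
for a pencil $V$ through $f$ of some type $\bt\in\TT_p(D)$. This proves the
inequality in every genus.

Now let $g\ge p^2$. By Lemma~\ref{lem:weights}(iii),
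$\omega_p(g)\le(3n^2+n)/2<(2g+1)/5$, which gives the upper bound in
\eqref{eq:main}. By Lemma~\ref{lem:weights}(iv), some type of minimal weight
has $\ell\le\min\{32,2n^2\}\le4p$ entries. Then $D\ge\ell p/2$, and
Proposition~\ref{prop:exist} gives a curve attaining the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
We may assume that $g$ is large in terms of $p$ and $c$. If $a(X)\ge ng/p-c$,
then $\Delta\le pc+2T$, so \eqref{eq:dichotomy} applies. The type of $V$ has
at most $\Delta$ entries, and hence $\wt(V)\le(p-1)\Delta$. By
Lemma~\ref{lem:wronskian}(i), a reduced basis $f_1,f_2$ of $V$ has degrees at
most $(p-1)\Delta+1$. We can write $f=A(x^p)f_1+B(x^p)f_2$ with
$\deg A,\deg B\le D/p$. Such equations depend on $4g/p+O_{p,c}(1)$
parameters, which bounds the dimension from above.

Conversely, Proposition~\ref{prop:exist}, applied to a type of minimal weight,
gives a family of at least $2D/p-32$ dimensions of equations with
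$a$-number $A_p(g)$. The map from equations to moduli has fibers of dimension
at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Implied constants depend on $p$ and $N$. A minimizing type can be chosen to
depend only on $D$ modulo $p$, so Proposition~\ref{prop:exist} gives the
lower bound for large $D$.

Let $X$ have the largest $a$-number. Then $p\,a(X)\ge\sum M_i-O(1)$. For large
$D$, Lemma~\ref{lem:rank} forces $\rho_i=\delta_i$ and $\wt(W_i)=O(1)$ for
every $i$. Some index $i$ has $1\le\epsilon_i\le p-2$. Indeed,
$\epsilon_1\ne0$, and if $\epsilon_1=p-1$, then $N>p$ and $\epsilon_2=p-2$.
For such an $i$, Proposition~\ref{prop:pencil} gives $W_i=V^{\epsilon_i}$,
where $V$ has a type $\bt\in\TT_p(D)$ with $O(1)$ entries.

For any $j$, the subspace $(V^{\epsilon_j})^\perp$ has weight $O(1)$. Its
reduced basis thus has bounded degrees, and lies in $\mathcal K_j$ when $D$ is
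large. Comparing dimensions gives $W_j=V^{\epsilon_j}$. By
Lemma~\ref{lem:rank}, $p\,a(X)=\sum_j(M_j-w^{(\epsilon_j)}(\bt))$.
\end{proof}

\section{The minimal weight}\label{sec:minimum}

\subsection{Weights for large $p$}

In this subsection all implied constants are absolute. Let $\psi$ be the
sawtooth function, equal to $x-\lfloor x\rfloor-\frac12$ off the integers and
to $0$ on them. Let $\chi$ be the indicator function of
$(0,\frac12)+\mathbb Z$, and put
\[
 F(s)=\sum_{j\bmod p}\chi(j/p)\,\psi(js/p).
\]
The definition of $w_0$ and \eqref{eq:double} give
\begin{equation}\label{eq:F}
 w_0(s)=\frac{n^2}2+pF(s),\qquad w_1(s)=T+p\bigl(F(2s)-F(s)\bigr).
\end{equation}
By the pigeonhole principle, every nonzero $s$ modulo $p$ is congruent to a
fraction $\alpha/\beta$ in lowest terms with $0<|\alpha|,\beta<\sqrt p$. Put
\[
 \xi_e(\alpha/\beta)=
 \begin{cases}(-1)^{e\beta}/(\alpha\beta),&\alpha\text{ odd},\\
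 0,&\alpha\text{ even}.\end{cases}
\]

\begin{lemma}\label{lem:asymptotic}
With this notation, $w_e(s)/T=1-\xi_e(\alpha/\beta)+O(p^{-1/2})$.
\end{lemma}

\begin{proof}
Replacing $j$ by $\beta j$ shows that $F(s)/p$ is a Riemann sum for
$\chi(\beta x)\psi(\alpha x)$ on $[0,1]$. This function has total variation
$O(|\alpha|+\beta)$. The Fourier series
\[
 \psi(x)=-\sum_{h\ge1}\frac{\sin2\pi hx}{\pi h},\qquad
 \chi(x)=\frac12+\sum_{h\ge1\text{ odd}}\frac{2\sin2\pi hx}{\pi h}
\]
show that its integral is $-\xi_0(\alpha/\beta)/8$. Hence
$F(s)=-p\,\xi_0(\alpha/\beta)/8+O(\sqrt p)$. The same argument applies to
$2\alpha/\beta$. Now use \eqref{eq:F} and $\xi_1(x)=\xi_0(2x)-\xi_0(x)$.
\end{proof}

A nontrivial pair has $\xi_e=\frac12$ if $s\equiv\frac12$, and
$\xi_e\le\frac13$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We may assume that $p$ is large. By Lemma~\ref{lem:weights}(ii), the types
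\eqref{eq:list} belong to $\TT_p(D)$. We first show that, uniformly in $g$,
\begin{equation}\label{eq:benchmark}
 \omega_p(g)\le\bigl(\tfrac{25}{12}+o(1)\bigr)T.
\end{equation}
This is clear if $D\equiv1$. Otherwise write $2D-2\equiv\alpha/\beta$ as above.
If $\xi_0(\alpha/\beta)\ge-\frac1{12}$, use the type of weight
$T+w_0(2D-2)$ from the proof of Lemma~\ref{lem:weights}(iii). If not, then
$\alpha$ is odd and negative, and $|\alpha|\beta<12$. Use the type
$((1,\frac12),(1,\frac12),(1,s))$ with $s\equiv2D-6\equiv(\alpha-4\beta)/\beta$.
Its last entry has $\xi_1>0$ if $\beta$ is odd, and $\xi_1\ge-\frac1{18}$ if
$\beta$ is even. This proves \eqref{eq:benchmark}.

\emph{(i)} Take a type of minimal weight without trivial entries. Five entries
would weigh at least $(\frac52-o(1))T$. Four entries would weigh at least
$(\frac{13}6-o(1))T$, unless all have $s\equiv\frac12$. By
\eqref{eq:benchmark}, only this last case needs attention. Two of the four
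entries are then equal. From \eqref{eq:gauss} we compute
\[
 w_1(-2)=2\lceil n/2\rceil^2=2w_0(\tfrac12),\qquad
 w_1(2)=2\lfloor n/2\rfloor(\lfloor n/2\rfloor+1)=2w_1(\tfrac12).
\]
Replace two entries $(0,\frac12)$ by $(1,-2)$, or two entries $(1,\frac12)$
by $(1,2)$. This preserves the weight and \eqref{eq:fuchs}, and the new type
is admissible by Lemma~\ref{lem:weights}(ii).

\emph{(ii)} If a minimal type has at most two entries, pad it to length two
with trivial entries. Then either $s_1=s_2$ and the type is in
\eqref{eq:list}, or $s_1\equiv-s_2$ and $D\equiv0,1$ or $2$. Suppose instead
that it has three nontrivial entries and is not in \eqref{eq:list}. At most
one entry has $s\equiv\frac12$, so any two of the three values of $\xi$ add
up to at most $\frac56$. By \eqref{eq:benchmark}, all three add up to at least
$\frac{11}{12}-o(1)$. Each is therefore at least $\frac1{12}-o(1)$, so each
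$s_i$ is congruent to a fraction with $|\alpha|\beta\le12$. By
\eqref{eq:fuchs}, this leaves a bounded number of classes for $D$.

\emph{(iii)} By Theorem~\ref{thm:main}, $A_p(g)-ng/p=(2T-\omega_p(g))/p$.
This is $O(p)$ on each class excluded in (ii). On the other classes,
\eqref{eq:F} and $w_e(\frac12)=T/2+O(p)$ bound its absolute value by $O(1)$
plus a bounded number of terms $|F(2^h(D-E))|$, where $0\le h\le2$ and
$0\le E\le3$. It remains to show that $\sum_s|F(s)|=O(p\log^2p)$.

Let $\hat\chi$ and $\hat\psi$ be the normalized Fourier transforms of
$\chi(j/p)$ and $\psi(j/p)$ on $\mathbb Z/p\mathbb Z$. Both are $O(1/|h|)$ at
$0<|h|\le n$, and $\hat\psi(0)=0$. Since
$F(s)=p\sum_h\hat\psi(h)\hat\chi(-hs)$, we get
$\sum_{s\ne0}|F(s)|\le p\sum_{h\ne0}|\hat\psi(h)|\sum_{l\ne0}|\hat\chi(l)|
=O(p\log^2p)$.
\end{proof}

\begin{remark}
The exceptional classes in Theorem~\ref{thm:explicit}(ii) are needed. If
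$D\equiv17/12$, every type in \eqref{eq:list} has weight at least
$(\frac{59}{30}-o(1))T$. The type
$((0,\frac12),(1,-\frac13),(1,-\frac13))$ satisfies \eqref{eq:fuchs} and has
weight $(\frac{11}6+o(1))T$. It is admissible for large $p$, because every
sum \eqref{eq:sums} is at least $7p/6-O(1)$.
\end{remark}

\subsection{Small characteristics}

\begin{example}\label{ex:seven}
Let $p=7$. For $s=1,\ldots,6$ we have $w_0=0,6,5,4,3,9$ and
$w_1=12,4,10,2,8,0$. We claim that for every $g=7m+r\ge2$,
\[
 A_7(g)=\begin{cases}3m+2,&r=4,\\3m+\min\{3,r\},&r\ne4.\end{cases}
\]
Use the empty type for $r=3$, and the best two-entry type in \eqref{eq:list}
otherwise. The weights for $r=0,\ldots,6$ are $12,8,4,0,10,6,9$. These types
have $q+E\le D$, so the construction \eqref{eq:family} works in every genus
and gives the lower bounds.

By \eqref{eq:old}, it remains to exclude $a(X)=3m+3$ when $r=4$. In that case
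$\Delta=3$, so $\rho_1=3$ and $\wt(W_1)=3$. In the proof of
Proposition~\ref{prop:pencil} there are six brackets, of total degree $21$.
Since $D\ge10$, they are dependent by \eqref{eq:brackets}. Thus $W_1=V^3$ for
a pencil of admissible type and weight $3$. Such a type has a single
nontrivial entry. By Lemma~\ref{lem:weights}(i),(ii), that entry has
$s\equiv\pm1$, so its weight is $9$ or $12$, a contradiction.
\end{example}

\begin{example}
Let $p=11$. For $s=1,\ldots,10$ we have
\[
 w_0=0,15,8,12,16,9,13,17,10,25,\qquad w_1=30,12,16,20,24,6,10,14,18,0.
\]
By \eqref{eq:fuchs}, the weight of a type in $\TT_{11}(2g+2)$ is congruent
to $5g+30$ modulo $11$, and three nontrivial entries weigh at least $18$.
Together with Lemma~\ref{lem:weights}(ii) and \eqref{eq:old}, this gives the
following values for $g=11m+r\ge121$.
\[
\begin{array}{c|ccccccccccc}
 r&0&1&2&3&4&5&6&7&8&9&10\\ \hline
 \omega_{11}(g)&30&24&18&12&28&0&16&21&15&20&25\\
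 A_{11}(g)-5m&0&1&2&3&2&5&4&4&5&5&5\\
 \min\{5,r\}&0&1&2&3&4&5&5&5&5&5&5
\end{array}
\]
For $r=7$ the minimum is attained by $((0,6),(1,6),(1,6))$, while every
two-entry type has weight $32$. In the other classes at most two entries
are needed.
\end{example}

\end{document}
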